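\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\calF}{\mathcal F}
\newcommand{\bone}{\mathbf 1}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The spine of the Fleming-Viot process in unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the spine of a Fleming-Viot process driven by a killed diffusion in a Lipschitz domain, bounded or not, is asymptotically a ground state transform of the diffusion. No spectral gap is assumed. When the ground state is unique, the spine converges to the diffusion conditioned to survive forever. This convergence, conjectured to hold in general, fails for Brownian motion in a smooth planar domain with two ends.
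\end{abstract}

\maketitle

\section{Introduction}

In a Fleming-Viot process, $n$ particles move as independent copies of a killed Markov process, and a particle that dies is replaced at once by a copy of a uniformly chosen survivor \cite{BHM}. Exactly one line of descent never ends \cite{GK,BB}. It is called the spine. Bieniek and Burdzy \cite{BB} conjectured that, as $n\to\infty$, the spine converges to the driving process conditioned to survive forever. Burdzy and Engl\"ander \cite{BE} stated the conjecture for all Fleming-Viot processes, allowing for mild technical assumptions.

The conjecture was verified for finite state spaces in \cite{BB}, for reflected diffusions in compact domains with soft killing by Tough \cite{To}, and for Brownian motion in bounded Lipschitz domains with Lipschitz constant less than 1 in \cite{BE}. In all these cases the conditioned process mixes exponentially fast. We know of no earlier result in which it is transient, even for Brownian motion on a half-line.

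This paper gives a positive and a negative answer. Theorem \ref{main} concerns diffusions with gradient drift, with hard and soft killing, in uniformly Lipschitz domains that may be unbounded. It says that every limit point of the spines is a Doob transform by a positive eigenfunction at the bottom of the spectrum, which we call a ground state. So the conjecture holds whenever the ground state is unique, with no assumption on recurrence or on the speed of mixing. For Brownian motion on a half-line, with zero or negative drift, the limit is the three-dimensional Bessel process. Theorem \ref{chains} extends the result to lattice Markov chains that need not be reversible.

Theorem \ref{counter} shows that uniqueness cannot be dropped, so the general conjecture is false. In a smooth planar domain, Brownian motion conditioned to survive forever exists and escapes to one end, while along a sequence of population sizes the spine is likely to go to the other.

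For $n=2$, the spine is known to differ from conditioned Brownian motion on a half-line \cite{BT} and in an interval \cite{BEM}. We use the martingale of Villemonais \cite{Vi} (see also \cite{CDGR}) and the idea from \cite{BE} of exchanging nearby particles. Our ratio estimates use a binomial splitting in the spirit of Kingman and Orey \cite{KO}, and a monotonicity argument related to \cite{KT}. See \cite{Pi} for ratio limits of heat kernels, and \cite{Ke,Ko} for examples where ratio limits fail to exist.

Section \ref{outline} describes the argument informally and Section \ref{notation} sets up the notation. Section \ref{results} states the two main results and proves the first, using estimates postponed to Section \ref{est}. The counterexample is constructed in Section \ref{example}. Markov chains are treated in Section \ref{general}.

\section{Heuristic outline of the argument}\label{outline}

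Particles that are very close to each other are about equally likely to carry the spine. So if the spine is in a small, well populated cube at time $t$, its past looks like a bridge to that cube. In a bounded domain all long bridges begin in nearly the same way, which is how \cite{BE} concludes. In an unbounded domain they do not. At times of order $\log n$ the population reaches distances of order $\log n$, and the ancestors of its outermost members have traveled with a drift from the start. The spine is chosen by the remote future, over which we have no control, and it could well be one of these lineages.

Our main step (Proposition \ref{delay}) excludes this without analyzing the remote future. Suppose that a lineage reaches a cube at a time of order $\log n$ in a hurry, in the sense that the cube is expected to hold $n^\delta$ times more particles after a delay of order $\log n$. Consider the particles that arrive after this delay and then follow the same route slightly faster. If the lost time is made up over a much longer period, the speed-up costs little. Hence, when the latecomers catch up, they outnumber the hasty lineages by a power of $n$. Since all particles in a cube are equally likely to carry the spine, the spine is not hasty.

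The cost of a change of pace is controlled by a convexity property of the heat kernel in time (Lemma \ref{clock}). The same property turns ``no gain from a delay of order $\log n$'' into ``no gain from a delay of order 1.'' The latter forces the limiting bridge to be a ground state transform.

The counterexample exploits the finite reach of the population. The domain is a strip with sparse bulges on both sides. For every bulge on the right there is a slightly better one further away on the left. The conditioned process always prefers the left. A population of suitable size finds the bulge on the right but not its competitor.

\section{Notation, definitions and known results}\label{notation}

\subsection{The driving process}
Let $\Lambda\subset\R^d$ be open, connected and uniformly Lipschitz. That is, in a ball of fixed radius about any boundary point, $\Lambda$ is the region above the graph of a Lipschitz function in some orthonormal coordinates, and the Lipschitz constants are bounded. We allow $\Lambda=\R^d$. The geodesic distance in $\Lambda$ is denoted $d_\Lambda$.

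Let $V\in C^2(\R^d)$ be bounded above, with bounded first and second derivatives. Let $\kappa\ge0$ be bounded and continuous. The driving process $Y$ solves
\[
dY_t=dB_t+\nabla V(Y_t)\,dt,
\]
where $B$ is Brownian motion. It is killed when it exits $\Lambda$, and also at rate $\kappa(Y_t)$. We assume that its lifetime $\tau$ is finite a.s. An event or functional that refers to $Y$ on $[0,t]$ is understood to vanish on $\{\tau\le t\}$.

Let $P_t$ be the semigroup of $Y$ and $p_t$ its density. By Girsanov's theorem,
\begin{equation}\label{gir}
p_t(x,y)=e^{V(y)-V(x)}k_t(x,y),
\end{equation}
where $k_t$ is the symmetric Dirichlet heat kernel in $\Lambda$ of the operator $-\frac12\nabla^2+q$, and $q=\kappa+\frac12(|\nabla V|^2+\nabla^2V)$ is bounded. Let $\lambda\ge0$ be the bottom of the spectrum of this operator.

A \emph{ground state} is a continuous function $\vphi>0$ on $\Lambda$ with $P_t\vphi=e^{-\lambda t}\vphi$ for all $t$. It need not be bounded or integrable. We write $\wh\P^\mu_\vphi$ for the law whose density with respect to $\P_\mu$, on paths up to time $t$, is $e^{\lambda t}\vphi(Y_t)/\mu(\vphi)$.

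\subsection{The Fleming-Viot process and its spine}
The particles $X^1,\dots,X^n$ move as independent copies of $Y$. When one is killed, it jumps to the position of one of the other $n-1$, chosen uniformly. Let $\tau_1<\tau_2<\cdots$ be the jump times, $\tau_\infty$ their limit, and $\calF_t$ the natural filtration, including the genealogy. Let $K_t$ be the number of jumps up to time $t$, and
\[
Z_t=(1-1/n)^{K_t},
\]
so that $Z_t=0$ for $t\ge\tau_\infty$. The ancestral path of particle $i$ at time $t$ is denoted $H^i_t=(H^i_t(s))_{s\le t}$.

By \cite[Thm.~3.1]{BB}, a.s.\ there is a unique line of descent defined on all of $[0,\tau_\infty)$. This is the spine $J=J^n$. Let $\chi(t)$ be the index of the particle that carries it at time $t$. By the Markov property, on $\{t<\tau_\infty\}$,
\begin{equation}\label{w}
\P(\chi(t)=i\mid\calF_t)=w_i(X^1_t,\dots,X^n_t),
\end{equation}
where the functions $w_i$ are equivariant under relabeling of the particles. We do not assume that $\tau_\infty=\infty$, which can fail in irregular domains \cite{LL}. Lemma \ref{Z} shows that $\tau_\infty\to\infty$ in probability, and this is all we need.

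The initial positions are deterministic and lie in a fixed compact set $\Lambda_1\subset\Lambda$. Their empirical measures $\mu_n$ converge weakly to a measure $\mu$. We fix a point $o\in\Lambda_1$.

\subsection{Boundary Harnack inequalities}
Let $z\in\partial\Lambda$, let $r$ be small, and let $A_r\in\Lambda$ be at distance comparable to $r$ from both $z$ and $\partial\Lambda$. Let $u,v$ be positive solutions of the heat equation in $\Lambda\times(t-Cr^2,t+Cr^2)$ that vanish on the lateral boundary. The Carleson estimate and the local comparison theorem \cite[Thm.~1.6]{FGS} (see that paper for both) say that, for $x\in\Lambda$ with $|x-z|<r/8$,
\begin{equation}\label{bhp}
u(x,t)\le Cu(A_r,t+2r^2),\qquad
\frac{u(x,t)}{v(x,t)}\le C\,\frac{u(A_r,t+2r^2)}{v(A_r,t-2r^2)}.
\end{equation}
The constant depends only on $d$ and the Lipschitz character of $\Lambda$.

\subsection{Cubes and conventions}
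We put $L=\log n$ and $\rho=L^{-6}$. The constants $c,C$ do not depend on $n$ and may change from line to line. ``W.h.p.'' means with probability tending to 1 as $n\to\infty$.

Let $\bQ$ be the family of half-open cubes of the lattice $L^{-20}\mathbb Z^d$ that meet
\[
\{x\in\Lambda:\ |x|\le L^3,\ \dist(x,\Lambda^c)\ge\rho\}.
\]
There are at most $L^C$ of them. For $Q\in\bQ$ let $z_Q$ be the center and $N_t(Q)$ the number of particles in $Q$ at time $t$. We call $Q$ \emph{crowded} at time $t$ if $N_t(Q)\ge L^3$. Finally, let
\[
F_Q(t)=e^{\lambda t}\,\P_{\mu_n}(Y_t\in Q).
\]

\section{Convergence of spines}\label{results}

\begin{theorem}\label{main}
Make the assumptions of Section \ref{notation}.

(i) Every sequence of population sizes tending to infinity has a subsequence with the following property. There is a ground state $\vphi$ such that, for every $s>0$, the total variation distance between the law of $J^n$ and $\wh\P^{\mu_n}_\vphi$, both restricted to $[0,s]$, tends to $0$. In particular, the spines converge weakly to $\wh\P^\mu_\vphi$ along the subsequence.

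(ii) Suppose that the ground state $\vphi$ is unique up to a constant factor. Then the spines converge weakly to $\wh\P^\mu_\vphi$ as $n\to\infty$, and $\wh\P^\mu_\vphi$ is the limit of $\P_\mu(\,\cdot\mid\tau>t)$ as $t\to\infty$.
\end{theorem}

In the next theorem $Y$ is Brownian motion killed on $\partial\Lambda$, all particles start at the origin $o$, and the superscript $(1)$ denotes the first coordinate.

\begin{theorem}\label{counter}
There are a smooth, uniformly Lipschitz domain $\Lambda\subset\R^2$ and a sequence $n_k\to\infty$ such that:

(i) the laws $\P_o(\,\cdot\mid\tau>t)$ converge as $t\to\infty$ to a law $\wh\P$, and $\wh\P(Y^{(1)}_s>0)\to0$ as $s\to\infty$;

(ii) for every sufficiently large $s$, $\ \liminf_{k}\P\big((J^{n_k}_s)^{(1)}>0\big)\ge3/4$.

In particular, the spines do not converge to Brownian motion conditioned to stay in $\Lambda$ forever.
\end{theorem}

\begin{remark}
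By \eqref{harnack} and \eqref{tail} below, a ground state grows at most exponentially in $d_\Lambda$ and vanishes on $\partial\Lambda$. It is unique in each of the following cases.

(i) $\lambda$ is an eigenvalue, isolated or not. The transform by its eigenfunction is recurrent, so it has no nonconstant positive invariant functions. This includes bounded domains with any Lipschitz constant.

(ii) $\Lambda=(0,\infty)$, with any admissible $V$ and $\kappa$, since $\vphi$ solves a second order equation with $\vphi(0)=0$. For Brownian motion with drift $-b\le0$ we have $\vphi(x)=xe^{bx}$, and the spines converge to the three-dimensional Bessel process.

(iii) $V=\kappa=0$ and $\Lambda$ is the region above the graph of a Lipschitz function, for example a convex cone. Here $\lambda=0$, and uniqueness follows from the scale invariant boundary Harnack principle.
\end{remark}

\begin{remark}
We obtain no rate of convergence. When there are several ground states, we have no general rule that says which one the spine selects.
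\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{Z}, the hypothesis of Lemma \ref{swap} holds for some $T=T_n\le L^2$ with $T_n/L\to\infty$. Fix a grid $\T$ as in that lemma. For $\alpha\in(0,1)$, to be chosen, let $t=t_n$ be the first point of $\T$ after $\alpha L$. W.h.p.\ $J_t$ lies in a cube of $\bQ$, which we call $Q^*$.

\emph{Step 1. The spine is in a well populated cube.}
By \eqref{tail}, there is $\theta=\theta(\alpha)$, tending to $0$ with $\alpha$, such that
\[
\P_{\mu_n}\big(d_\Lambda(o,Y_t)\ge\theta L/2\big)\le n^{-2}e^{-\lambda t}
\]
for large $n$. By Lemmas \ref{mart} and \ref{Z}, w.h.p.\ all particles are within distance $\theta L/2$ of $o$ at time $t$. Let $D=\lfloor\theta L\rfloor$. If $Q$ contains a point within this distance, we compare $p_{t+D}(x,y)$ with $p_1(x,o)$ by \eqref{harnack} and get $F_Q(t+D)\ge L^{-C}e^{-C(t+D)}$, with $C$ independent of $\alpha$. Fix $\alpha$ so small that this exceeds $n^{-1/8}$ and $\lambda(2\alpha+\theta)\le1/10$. Proposition \ref{delay} with $\delta=1/8$ shows that w.h.p.
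\begin{equation}\label{good1}
F_{Q^*}(t)\ge n^{-1/4}.
\end{equation}

\emph{Step 2. A short delay gains nothing.}
Keep $\alpha$, take a new small $\theta\in(0,\alpha/7)$, and let $\delta=\theta^2$ and $D=\lfloor\theta L\rfloor$. Write $F=F_{Q^*}$ and $r(s)=F(s-1)/F(s)$. By \eqref{good1} and Proposition \ref{delay}, w.h.p.\ $F(t+D)\le n^\delta F(t)$.

Let $k$ be an integer with $0\le k\le\delta L$. By \eqref{lazy}, $F(t+k)\ge C^{-k}F(t)$. Lemma \ref{clock}, applied at time $t+k$, now gives
\[
n^\delta\ge\frac{F(t+D)}{F(t)}\ge C^{-k}\big(r(t+k)+C\theta\big)^{-(D-k)}.
\]
Since $D-k\ge D/2$, we obtain $r(t+k)\ge1-C\theta$, with $C$ independent of $\theta$.

We draw two conclusions. Since $\theta$ is arbitrary, there are $\eta_n\to0$ such that w.h.p.\ $r(t)\ge1-\eta_n$. Next fix $\theta$ with $C\theta\le1/2$. Then $F(t+k)\le2^kF(t)$ for $k\le\delta L$. For $k>\delta L$ we use \eqref{good1} and $F(t+k)\le e^{\lambda(t+k)}$. Hence w.h.p.\ $Q^*$ belongs to the deterministic family $\bQ'$ of cubes satisfying
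\begin{equation}\label{good2}
F_Q(t)\ge n^{-1/4},\quad F_Q(t-1)\ge(1-\eta_n)F_Q(t),\quad F_Q(t+k)\le C^kF_Q(t)\ \ (k=0,1,\dots).
\end{equation}

\emph{Step 3. The spine is a mixture of bridges.}
Let $E$ be a set of paths on $[0,s]$. For $Q\in\bQ'$ we have $m_Q:=n\P_{\mu_n}(Y_t\in Q)\ge n^{1/2}$. By Lemma \ref{mart} and Chebyshev's inequality, except with probability $6m_Q^{-1/3}$,
\[
|Z_tN_t(Q)-m_Q|\le m_Q^{2/3}
\]
and
\[
\big|Z_t\,\#\{i:X^i_t\in Q,\ H^i_t|_{[0,s]}\in E\}-n\P_{\mu_n}(E,\ Y_t\in Q)\big|\le m_Q^{2/3}.
\]
So w.h.p.\ every $Q\in\bQ'$ is crowded, and the proportion of its particles with ancestral path in $E$ is $\P_{\mu_n}(E\mid Y_t\in Q)+o(1)$. Lemma \ref{swap} yields, uniformly in $E$,
\[
\P(J|_{[0,s]}\in E)=\E_{\mu_n}[\bone_Ef_n(Y_t)]+o(1),\qquad
f_n=\sum_{Q\in\bQ'}\frac{\P(J_t\in Q)}{\P_{\mu_n}(Y_t\in Q)}\,\bone_Q .
\]
We have $\mu_nP_tf_n\to1$. The last two inequalities in \eqref{good2} are linear, so $f_n$ satisfies the hypotheses of Lemma \ref{limit}. That lemma proves (i). Weak convergence follows because $\wh\P^{\delta_x}_\vphi$ depends continuously on $x$.

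\emph{Step 4. The conditioned process.}
Let $F(t)=e^{\lambda t}\P_\mu(\tau>t)$. By Lemma \ref{basic}(iv)--(v), $F(t)=e^{o(t)}$. Lemma \ref{clock} with $u=\lfloor\theta t\rfloor$ gives $\liminf F(t-1)/F(t)\ge1-C\theta$ for every small $\theta$. Hence Lemma \ref{limit} applies with $f_n=1$, $\mu_n=\mu$ and any $t_n\to\infty$. Thus every limit point of the conditioned laws is also of the form $\wh\P^\mu_\vphi$. Together with (i), this proves (ii).
\end{proof}

\section{Estimates}\label{est}

\subsection{Heat kernel estimates}

\begin{lemma}\label{basic}
(i) For every $\sigma\in(0,1]$ there is $c_\sigma\in(0,1]$ such that
\begin{equation}\label{lazy}
p_{2\sigma}(x,y)\ge c_\sigma\,p_\sigma(x,y),\qquad x,y\in\Lambda.
\end{equation}
(ii) If $t\ge1$, $u\ge\max(1,d_\Lambda(x,x'))$, $r\le1/2$ and $\dist(x',\Lambda^c)\ge r$, then
\begin{equation}\label{harnack}
p_t(x,y)\le e^{Cu}r^{-C}p_{t+u}(x',y),\qquad p_t(y,x)\le e^{Cu}r^{-C}p_{t+u}(y,x').
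\end{equation}
(iii) For $t\ge1$ and $r>0$,
\begin{equation}\label{tail}
\P_x\Big(\sup_{s\le t}d_\Lambda(x,Y_s)\ge r\Big)\le Ce^{Ct-cr^2/t}.
\end{equation}
(iv) $\sup_{x\in\Lambda_1}\P_x(\tau>t)\le e^{-\lambda t+o(t)}$.

(v) For every $\gamma>\lambda$ and every compact subset of $\Lambda$ there is a continuous $g:\Lambda\to[0,1]$, compactly supported and positive on that subset, with $P_tg\ge e^{-\gamma t}g$ for all $t$.
\end{lemma}

\begin{proof}
For $t\le3$, $k_t$ is comparable to the kernel $p^0_t$ of killed Brownian motion, because $q$ is bounded. By \eqref{gir} it suffices to prove (i) for $p^0$. Near the boundary, apply the second inequality in \eqref{bhp} to $p^0_t(\cdot,y)$ and $p^0_{t+\sigma}(\cdot,y)$, with $r$ much smaller than $\sqrt\sigma$. The right side is bounded by the interior Harnack inequality, which also handles $x$ away from the boundary.

Consider (ii) for $p^0$, with $t=1$, $u\in[1,2]$ and $d_\Lambda(x,x')$ bounded. The first inequality in \eqref{bhp} moves $x$ away from the boundary, and a Harnack chain of $O(\log(1/r))$ balls leads to $x'$. By \eqref{gir} and the symmetry of $k_t$, both inequalities in \eqref{harnack} hold in this case. The general case follows from the semigroup property, in $\lfloor u\rfloor$ steps through points near a geodesic that keep a fixed distance from the boundary.

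For (iii), the path must exit at least $cr-1$ successive balls of a fixed small radius. Each exit time $\sigma$ satisfies $\E e^{-\theta\sigma}\le e^{-c\sqrt\theta}$ for $\theta\ge C$. Apply Markov's inequality and optimize in $\theta$.

The spectral theorem gives $k_t\le Ce^{-\lambda t}$ for $t\ge2$. Since $V$ is bounded above, $p_t(x,y)\le Ce^{-\lambda t}$ for $x\in\Lambda_1$. Integrate over a ball of radius $Ct$ and use (iii) outside it to get (iv). In (v), take a multiple of $e^{-V}$ times the principal Dirichlet eigenfunction of $-\frac12\nabla^2+q$ in a large smooth subdomain.
\end{proof}

The next lemma uses only \eqref{lazy}.

\begin{lemma}\label{clock}
Let $F(t)=e^{\beta t}\nu P_tf$, where $\beta\ge0$, $\nu$ is a probability measure, and $f\ge0$ is bounded with $F>0$. Let $\sigma\in(0,1]$, $C_\sigma=6/c_\sigma$ and $r=F(t-\sigma)/F(t)$. For integers $1\le u\le t/(6\sigma)$,
\[
\frac{F(t-u\sigma)}{F(t)}\ge\Big(r-\frac{C_\sigma u}t\Big)_+^u,\qquad
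\frac{F(t+u\sigma)}{F(t)}\ge\Big(r+\frac{C_\sigma u}t\Big)^{-u}.
\]
\end{lemma}

\begin{proof}
Measure time in units of $\sigma$, absorb $e^{\beta t}$ into $P_t$, and write $c=c_\sigma$. Then $R=P_2-cP_1$ is a positive kernel that commutes with the semigroup. Let $m=\lfloor t/3\rfloor\ge t/6$ and $j=t-2m\ge m$. For integers $|v|\le m$,
\[
P_{t+v}=P_{j-v}(cP_1+R)^{m+v}\ge\sum_{k=0}^m\binom{m+v}{m-k}c^{k+v}P_{j+k}R^{m-k},
\]
with equality if $v\le0$. The case $v=0$ defines a random variable $k$ with probabilities $\binom mkc^k\nu P_{j+k}R^{m-k}f/F(t)$. Comparing the binomial coefficients gives
\begin{align*}
\frac{F(t-u)}{F(t)}&=\E\prod_{i=0}^{u-1}\frac{k-i}{c(m-i)}\ge\E\Big(\frac{k-u}{cm}\Big)_+^u,\\
\frac{F(t+u)}{F(t)}&\ge\E\prod_{i=1}^u\frac{c(m+i)}{k+i}\ge\E\Big(\frac{k+u}{cm}\Big)^{-u}.
\end{align*}
The first identity with $u=1$ says that $r=\E k/(cm)$. Now apply Jensen's inequality.
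\end{proof}

\begin{lemma}\label{limit}
Let $t_n\to\infty$, let $f_n\ge0$ be bounded functions, and put $F_n(t)=e^{\lambda t}\mu_nP_tf_n>0$. Suppose that
\[
\liminf_n\frac{F_n(t_n-1)}{F_n(t_n)}\ge1,\qquad F_n(t_n+k)\le C^kF_n(t_n)\quad(k=0,1,\dots).
\]
Then, along a subsequence, $P_{t_n}f_n/\mu_nP_{t_n}f_n$ converges locally uniformly to a ground state $\vphi$. On every interval $[0,s]$, the total variation distance between $\wh\P^{\mu_n}_\vphi$ and the law with density $f_n(Y_{t_n})/\mu_nP_{t_n}f_n$ with respect to $\P_{\mu_n}$ tends to $0$.
\end{lemma}

\begin{proof}
Let $h_n(x,s)=e^{\lambda(t_n-s)}P_{t_n-s}f_n(x)/F_n(t_n)$. Apply \eqref{harnack} with $u-s$ a nonnegative integer, and integrate $x'$ against $\mu_n$. For $s$ in a bounded subset of $\R$ and large $n$, this gives
\begin{equation}\label{dom}
h_n(x,s)\le Ce^{Cd_\Lambda(o,x)}.
\end{equation}
By interior parabolic regularity, a subsequence converges locally uniformly to a function $h$. By \eqref{tail} and \eqref{dom},
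\begin{equation}\label{inv}
h(\cdot,s)=e^{\lambda u}P_uh(\cdot,s+u),\qquad u>0.
\end{equation}
Also $\mu(h(\cdot,0))=1\le\mu(h(\cdot,1))$. Since $p_u>0$, \eqref{inv} shows that $h>0$.

We claim that $h(x,s)$ is nonincreasing in $s$. Lemma \ref{clock} with $\nu=\delta_x$ gives, in the limit,
\[
\frac{h(x,s+u\sigma)}{h(x,s)}\ge\Big(\frac{h(x,s+\sigma)}{h(x,s)}\Big)^u,\qquad u=1,2,\dots
\]
Take $\gamma>\lambda$ and $g$ from Lemma \ref{basic}(v) with $g(x)>0$. By \eqref{harnack}, $h(\cdot,s+v)\ge c\,h(x,s+v+C)$ on the support of $g$, for all $v$. Then \eqref{inv} gives $h(x,s+v+C)\le Ce^{(\gamma-\lambda)v}h(x,s)$. Letting $u\to\infty$ and then $\gamma\downarrow\lambda$ proves the claim.

The function $h(x,s)-h(x,s+1)$ is therefore nonnegative. It satisfies \eqref{inv}, and it vanishes at $s=0$ on the support of $\mu$. So it vanishes for all $s>0$. Being monotone and periodic, $h(x,\cdot)$ is constant on $[0,\infty)$. Its value $\vphi(x)$ is a ground state by \eqref{inv}.

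On $[0,s]$, the two laws in the statement have densities $e^{\lambda s}h_n(Y_s,s)$ and $e^{\lambda s}\vphi(Y_s)/\mu_n(\vphi)$. Their difference tends to $0$ in $L^1(\P_{\mu_n})$, by \eqref{tail} and \eqref{dom}.
\end{proof}

\subsection{Moment estimates}

The following is a variant of the martingale estimates in \cite{Vi,CDGR}.

\begin{lemma}\label{mart}
Let $u_t\ge0$, $t\le T$, be bounded functionals of paths on $[0,t]$, and let $M_t=Z_t\sum_iu_t(H^i_t)$. If $u_t(Y)$ is a martingale (supermartingale) for every starting point, then so is $M$. In the martingale case:

(i) if $u\le1$, then $\operatorname{Var}M_T\le3M_0$;

(ii) if $S\le T$ is a stopping time, $K_S\le k$, and $Z_{t-}u_t\le\beta$ for $t\le S$, then $\operatorname{Var}M_S\le\beta M_0(1+2k/n)$.
\end{lemma}

We mostly take $u_t$ to be the conditional probability of an event $E$ concerning $Y$ on $[0,T]$. Then $M_T=Z_T\#\{i:H^i_T\in E\}$ has mean $n\P_{\mu_n}(E)$.

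\begin{proof}
Between jumps the summands are independent (super)martingales, and the summand of a killed particle is $0$. At the $j$-th jump let $z=(1-1/n)^{j-1}$. Let $A$ and $B$ be the sum and the sum of squares of the $n-1$ surviving values of $u$. The relocation changes $M$ from $zA$ to $z(1-1/n)(A+u')$, where $u'$ is a uniformly chosen surviving value. The conditional mean is again $zA$. Since $M$ is bounded and tends to $0$ at $\tau_\infty$, the first claim follows.

Let $\Sigma_t=Z_t^2\sum_iu_t(H^i_t)^2$. Between jumps $M^2-\Sigma$ is a sum of products of independent martingales. The relocation changes it from $z^2(A^2-B)$ to a quantity with conditional mean
\[
z^2\Big(1-\frac1n\Big)^2\Big(\frac{n+1}{n-1}A^2-B\Big)\le z^2(A^2-B)+\frac2nz^2B.
\]
Hence
\[
\E M_S^2\le M_0^2+\E\Sigma_S+\frac2n\sum_j\E[z^2B;\ \tau_j\le S].
\]
For each $j$ we have $\E[zA;\tau_j\le S]\le M_0$. In (i), use $\Sigma\le M$, $B\le A$ and $\sum_jz=n$. In (ii), use $\Sigma\le\beta M$ and $zB\le\beta A$.
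\end{proof}

\begin{lemma}\label{Z}
For all $A,\eps>0$, w.h.p.\ $n^{-\eps}\le e^{\lambda s}Z_s\le n^\eps$ for all $s\le AL$.
\end{lemma}

\begin{proof}
We have $\E Z_s=\P_{\mu_n}(\tau>s)$. The upper bound follows from Lemma \ref{basic}(iv), Markov's inequality at integer times, and the monotonicity of $Z$.

Take a small $\eta>0$, and let $\gamma=\lambda+\eta$ and $\Delta=\eta L$. Let $g$ be as in Lemma \ref{basic}(v), positive on $\Lambda_1$. Put $W_j=Z_{j\Delta}\sum_ig(X^i_{j\Delta})$, so that $W_0\ge cn$. Given $\calF_{j\Delta}$, the variable $W_{j+1}/Z_{j\Delta}$ has mean $m\ge e^{-\gamma\Delta}W_j/Z_{j\Delta}$ and variance at most $3m$.

Suppose that $j\Delta\le AL$, $W_j\ge2^{-j}e^{-\gamma j\Delta}W_0$ and $Z_{j\Delta}\le n^\eta e^{-\lambda j\Delta}$. Then $m\ge cn^{1-\eta(1+\gamma+A)}\ge n^{1/2}$, so w.h.p.\ $W_{j+1}\ge e^{-\gamma\Delta}W_j/2$. There are boundedly many steps, and $Z_{j\Delta}\ge W_j/n$. The lower bound follows by monotonicity if $\eta$ is small enough.
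\end{proof}

\subsection{Exchange of nearby particles}

If $J_t$ is in a crowded cube, let $I_t$ be an index chosen uniformly among the particles in that cube, using independent randomness. Otherwise let $I_t=\chi(t)$.

\begin{lemma}\label{swap}
Suppose that $T=T_n\le L^2$ and that $Z_{T+2}\ge e^{-L^2}$ w.h.p. There are sets $\Omega_n\subset[0,1]$, with Lebesgue measure tending to 1, such that the following holds uniformly for $\omega\in\Omega_n$. Let $\T=\{\omega,\omega+1,\dots\}\cap[0,T]$.

(i) W.h.p.\ $J_t$ is in a cube of $\bQ$ for all $t\in\T$.

(ii) Uniformly in $t\in\T$ and in $\calF_t$-measurable random sets $\mathcal A\subset\{1,\dots,n\}$,
\[
\P(\chi(t)\in\mathcal A)=\P(I_t\in\mathcal A)+o(1).
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\ell=L^{-15}$. By Lemma \ref{mart} and the hypothesis, a set of paths on $[0,T+2]$ of $\P_{\mu_n}$-measure at most $e^{-2L^2}$ w.h.p.\ does not contain the spine. It follows that w.h.p., on $[0,T+2]$, the spine
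\begin{itemize}
\item stays in $\{|x|\le L^3\}$;
\item moves by at most $\rho/4$ on each interval of length $\ell$;
\item spends time at most $1/L$ within distance $\rho$ of $\partial\Lambda$.
\end{itemize}
The first two claims come from Gaussian tail bounds. For the third, the probability that $Y_s$ is in the boundary layer is at most $C\rho/\sqrt s$ for $s\le1$, from any starting point. So the expected time in the layer is at most $C\rho L^2$. Khasminskii's lemma bounds the probability that this time exceeds $1/L$ by $2e^{-cL^3}$.

Let $b_i$ be the number of branch points on the ancestral path of particle $i$. A jump multiplies $\sum_i2^{b_i}$ by at most $1+3/(n-1)$ in conditional expectation. W.h.p.\ $K_{T+2}\le nL^2$. By Markov's inequality, w.h.p.\ the spine has at most $10L^2$ branch points in $[0,T+2]$.

\emph{Step 2.} Call $(t,t+\ell]$, $t\in\T$, the windows. Suppose that the events of Step 1 occur. Outside a set of $\omega$ of measure $1/L+10\ell L^2+\ell L^3=o(1)$, the spine is outside the boundary layer at all grid times, no window contains a branch point of the spine, and no window contains more than $n/L$ jumps. By Fubini's theorem there are sets $\Omega_n$ for which all this holds w.h.p. This proves (i).

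\emph{Step 3.} A particle that is in $Q\in\bQ$ at time $t\in\T$ is \emph{quiet} if $\tau_\infty>t+\ell$, it is neither killed nor jumped onto in the window, and it ends the window within distance $\rho/2$ of $z_Q$. By Steps 1 and 2, $\chi(t)$ is quiet w.h.p.

Condition on $\calF_t$ and let $N=N_t(Q)\ge L^3$. The particles of $Q$ are killed or move by more than $\rho/4$ independently, each with probability at most $1/L$. Each of the next $n/L$ jumps lands on one of them with conditional probability at most $N/(n-1)$. By Chernoff's bound, these causes affect at most $6N/L$ particles, except with probability $Ce^{-cL^2}$. A union bound over cubes shows that w.h.p., if the cube of $J_t$ is crowded, then $I_t$ is quiet and differs from $\chi(t)$.

\emph{Step 4.} Let $i\ne j$ be particles at points $x_i,x_j$ of the same cube $Q$ at time $t$. As long as both are alive and no particle jumps onto them, the other $n-2$ particles evolve independently of their paths. By \eqref{w} at time $t+\ell$,
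\[
\P(\chi(t)=i,\ i\text{ and }j\text{ quiet}\mid\calF_t)=\iint p_\ell(x_i,y)\,p_\ell(x_j,y')\,W(y,y')\,dy\,dy'.
\]
Here $y,y'$ range over the ball of radius $\rho/2$ about $z_Q$, and $W\ge0$ is determined by the other particles. By equivariance, the probability with $\chi(t)=j$ is given by the same formula with $x_i$ and $x_j$ interchanged.

In this range $p_\ell(x,y)$ is $1+o(1)$ times $e^{V(y)-V(x)}$ times the Gaussian kernel. Indeed, $q$ is bounded, and the Brownian bridge exits $\Lambda$ with probability at most $Ce^{-c\rho^2/\ell}$. Since $|x_i-x_j|\rho/\ell\to0$, we get $p_\ell(x_i,y)/p_\ell(x_j,y)\to1$ uniformly. So the two probabilities have ratio $1+o(1)$.

Divide by $N_t(Q)$ and sum over $i\in\mathcal A$ and $j\ne i$ in the same crowded cube. By Step 3, this gives $\P(\chi(t)\in\mathcal A)\le\P(I_t\in\mathcal A)+o(1)$. The same bound for the complement of $\mathcal A$ proves (ii).
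\end{proof}

\subsection{Delaying a lineage}

\begin{proposition}\label{delay}
Fix $\alpha,\theta>0$ with $\lambda(\alpha+\theta)\le1/10$, and $\delta\in(0,1]$. Let $\T$ be a grid as in Lemma \ref{swap}, with $T_n/L\to\infty$. Let $t$ be the first point of $\T$ after $\alpha L$, and let $D=\lfloor\theta L\rfloor$. Call $Q\in\bQ$ \emph{hasty} if
\[
F_Q(t+D)\ge\max\big(n^\delta F_Q(t),\ n^{-1/2}\big).
\]
Then w.h.p.\ $J_t$ is not in a hasty cube.
\end{proposition}

\begin{proof}
Let $\eta=\min(1/4,\delta/(5\theta))$. Choose $a>0$ with $\lambda a\le\delta/10$, and put
\[
\Delta=\lfloor aL\rfloor,\qquad u=\lfloor\eta\Delta/(2C_1)\rfloor,
\]
where $C_1$ is the constant of Lemma \ref{clock} for $\sigma=1$. Choose integers $k_0$ and $m$, independent of $n$, such that for large $n$,
\[
k_0\ge4L/(\eta u),\qquad(m-k_0)u\ge D+2m.
\]
Let $\eps=\delta/(30(m+2))$ and $t_j=t+j\Delta$. Constants below may depend on $m$. By Lemma \ref{Z}, w.h.p.
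\begin{equation}\label{Zgood}
n^{-\eps/2}\le e^{\lambda s}Z_s\le n^{\eps/2},\qquad s\le t_m.
\end{equation}

\emph{Step 1. Itineraries.}
An itinerary is a sequence $(Q_0,\dots,Q_m)$ of cubes. There are at most $L^C$ of them. Given an itinerary, let
\[
G_j(s)=e^{\lambda s}P_s(z_{Q_{j-1}},Q_j),\qquad
\pi_j=nF_{Q_0}(t)\prod_{i=1}^jG_i(\Delta+1).
\]
By \eqref{harnack}, for $x\in Q_{j-1}$ and $s\ge2$,
\begin{equation}\label{two}
L^{-C}G_j(s-1)\le e^{\lambda s}P_s(x,Q_j)\le L^CG_j(s+1).
\end{equation}
Count the particles at time $t_j$ whose ancestors were in $Q_i$ at time $t_i$ for all $i\le j$. By Lemma \ref{mart} and \eqref{two}, this number multiplied by $Z_{t_j}$ has mean at most $L^Ce^{-\lambda t_j}\pi_j$. By Markov's inequality and \eqref{Zgood}, w.h.p.\ the number is at most $n^\eps\pi_j$, for all itineraries and all $j$.

Call an itinerary \emph{feasible} if $\pi_j\ge n^{-\eps}$ for all $j$. W.h.p.\ the spine follows a feasible itinerary.

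\emph{Step 2. Making up the delay.}
Fix a feasible itinerary with $Q_0$ hasty. Call $j$ \emph{slow} if $G_j(\Delta)/G_j(\Delta+1)\ge1-\eta$, and \emph{fast} otherwise. By Lemma \ref{clock},
\begin{align}
G_j(\Delta+1+u)&\ge e^{\eta u/2}G_j(\Delta+1)&&\text{if $j$ is fast},\label{fast}\\
G_j(\Delta+1-v)&\ge e^{-2\eta v}G_j(\Delta+1)&&\text{if $j$ is slow and }v\in\{0,\dots,u\}.\label{slow}
\end{align}

Suppose that $k$ indices are fast. Consider paths of $Y$ that are in $Q_0$ at time $t$ and then visit $Q_1,\dots,Q_m$, taking time $\Delta+2$ for each slow step and $\Delta+2+u$ for each fast one. Let $t'\le CL$ be the total time. By \eqref{two}, \eqref{fast} and Lemma \ref{basic}(iv),
\[
L^{-C}e^{k\eta u/2}\pi_m\le ne^{\lambda t'}\P_{\mu_n}(\tau>t')\le n^{1+o(1)}.
\]
Since $\pi_m\ge n^{-\eps}$, we get $e^{k\eta u/2}\le n^2$, so $k\le k_0$.

We can therefore choose integers $0\le v_j\le u$, equal to $0$ for fast $j$, with $\sum_jv_j=D+2m$. Define a new schedule by
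\[
s_0=t+D,\qquad s_j=s_{j-1}+\Delta+2-v_j.
\]
It ends on time, that is, $s_m=t_m$. Since $Q_0$ is hasty, \eqref{slow} gives
\begin{equation}\label{gain}
\pi_j':=nF_{Q_0}(t+D)\prod_{i=1}^jG_i(\Delta+1-v_i)\ge n^\delta e^{-2\eta(D+2m)}\pi_j\ge n^{\delta/2}\pi_j.
\end{equation}

\emph{Step 3. The latecomers are present.}
We show by induction that
\begin{equation}\label{ind}
N_{s_j}(Q_j)\ge n^{-3(j+1)\eps}\pi_j',\qquad j=0,\dots,m,
\end{equation}
unless \eqref{Zgood} fails or an event of probability $O(n^{-\delta/4})$ occurs.

The variable $Z_{s_0}N_{s_0}(Q_0)$ has mean $e^{-\lambda s_0}\pi_0'\ge n^{1/2-1/10-o(1)}$. Lemma \ref{mart}(i), Chebyshev's inequality and \eqref{Zgood} give \eqref{ind} for $j=0$.

Assume \eqref{ind} for $j-1$ and restart the system at time $s_{j-1}$. By \eqref{two}, the conditional mean of $(Z_{s_j}/Z_{s_{j-1}})N_{s_j}(Q_j)$ is at least
\[
L^{-C}n^{-3j\eps}e^{-\lambda(s_j-s_{j-1})}\pi_j'.
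\]
By \eqref{gain}, feasibility and the choice of $a$, this is at least $n^{\delta/2-(3m+1)\eps-\delta/10-o(1)}\ge n^{\delta/4}$. So the variable exceeds half of its conditional mean, except with probability $12n^{-\delta/4}$. By \eqref{Zgood}, $Z_{s_{j-1}}/Z_{s_j}\ge n^{-\eps}e^{\lambda(s_j-s_{j-1})}$. This proves \eqref{ind} for $j$.

\emph{Step 4. Conclusion.}
By \eqref{gain}, \eqref{ind} and a union bound, w.h.p.\ $N_{t_m}(Q_m)\ge n^{\delta/3}\pi_m$ for every feasible itinerary with $Q_0$ hasty. Let $\mathcal A$ be the set of particles at time $t_m$ whose ancestral paths follow such an itinerary. W.h.p.\ every cube that contains a member of $\mathcal A$ is crowded, and by Step 1 the members of $\mathcal A$ form a proportion at most $L^Cn^{\eps-\delta/3}$ of its particles. Thus $\P(I_{t_m}\in\mathcal A)\to0$. By Lemma \ref{swap}, $\P(\chi(t_m)\in\mathcal A)\to0$. Since the itinerary of the spine is feasible w.h.p., the proposition follows.
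\end{proof}

\section{A counterexample}\label{example}

This section proves Theorem \ref{counter}.

\subsection{The domain}
Let $C_0\ge1$ be the absolute constant in \eqref{return} and \eqref{vlow} below. Put
\[
A=16C_0,\quad\eps=\frac1{64C_0A},\quad\eta=\frac\eps{5000},\quad a_k=\frac{4^{-k}}{10},\quad b_k=(1-\eps)a_k.
\]
We take $\Lambda=\{|x_2|<w(x_1)\}$, where $w\ge1$ is smooth and equals 1 outside a sequence of intervals called bulges. In a bulge of \emph{rate} $a$, the maximum of $w$ is $\pi/\sqrt{8a}$. It is attained on an interval so long that the rectangle over it has principal Dirichlet eigenvalue at most $(1+\eta)a$ for $-\frac12\nabla^2$. We also require $|w'|+|ww''|$ to be less than a small constant depending on $\eta$.

For $k\ge1$, a bulge of rate $b_k$ extends to the right from $R_k$. For $k\ge0$, a bulge of rate $a_{k+1}$ extends to the left from $-AR_k$. The shapes of all bulges are fixed first. Then $R_0<R_1<\cdots$ are chosen inductively, each so large that the estimates below hold. Note that $\lambda=0$.

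Let $\psi(x)=\cos\big((1-\eta)\pi x_2/(2w(x_1))\big)$, so that $c\le\psi\le1$ on $\Lambda$. Since $w$ varies slowly, differentiation gives
\[
-\tfrac12\nabla^2\psi\ge(1-3\eta)\frac{\pi^2}{8w^2}\,\psi.
\]
Let $\xi$ be a smooth function of $x_1$ that is constant on each bulge, with $|\xi'|,|\xi''|\le1$ and $\frac34|x_1|\le\xi\le|x_1|+1$. Put
\[
W=\min\Big(\frac15,\ (1-3\eta)\frac{\pi^2}{8w^2}\Big).
\]
Since $(1-3\eta)\pi^2/8-1>1/5$, It\^o's formula shows that for $\theta\in[0,1]$,
\begin{equation}\label{super}
\psi(Y_t)\exp\Big(\theta\xi(Y_t)+\int_0^tW(Y_s)\,ds\Big)\quad\text{is a supermartingale.}
\end{equation}

Let $B_0$ be the disc of radius $1/2$ about $o$, and $\Sigma=\Lambda\cap\{x_1=0\}$. A path can go along the axis to the bulge of rate $a_k$, wait in its rectangle, and return. If $s$ is too short for this, it can stay near $o$. Hence, for all $s\ge0$ and $k\ge1$,
\begin{equation}\label{return}
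\P_o(Y_s\in B_0)\ge\exp\big(-C_0AR_{k-1}-(1+\eta)a_ks\big).
\end{equation}

\subsection{The conditioned process}
Let $x_1>0$ and let $\sigma$ be the exit time from $\Lambda\cap\{x_1>0\}$. Split the event $\{\sigma>s\}$ according to the largest $k\ge1$, if any, for which the path reaches $\{x_1\ge R_k\}$ by time $s$. Use \eqref{super} with $\theta=1/2$ until it gets there and $\theta=0$ afterwards. This gives
\[
\P_x(\sigma>s)\le Ce^{x_1/2}\Big(e^{-s/5}+\sum_{k\ge1}e^{-R_k/4-(1-3\eta)b_ks}\Big).
\]
Take the geometric mean of \eqref{return} for $k$ and $k+1$, with weights $1-4\eps$ and $4\eps$. For every $k\ge1$,
\[
\P_o(Y_s\in B_0)\ge\exp\big(-R_k/8-(1+\eta)(1-3\eps)a_ks\big).
\]
Since $(1-3\eta)b_k-(1+\eta)(1-3\eps)a_k\ge\eps a_k$, it follows that
\begin{equation}\label{sum}
\sum_{s=0}^\infty\frac{\P_x(\sigma>s)}{\P_o(Y_s\in B_0)}\le Ce^{x_1/2}\Big(1+\sum_{k\ge1}\frac{e^{-R_k/8}}{\eps a_k}\Big)\le Ce^{x_1/2}.
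\end{equation}
For $z\in\Sigma$ and $s\le t$, \eqref{harnack} and the Markov property give
\[
\P_o(Y_s\in B_0)\,\P_z(\tau>t-s-1)\le C\,\P_o(\tau>t).
\]
Decomposing according to the integer part of $\min(\sigma,t)$ and using \eqref{sum}, we get $\P_x(\tau>t)\le Ce^{x_1/2}\P_o(\tau>t)$. By Step 4 of the proof of Theorem \ref{main}, every limit point of the conditioned laws is the transform by a ground state with
\begin{equation}\label{growth}
\vphi(x)\le Ce^{x_1/2},\qquad x_1>0.
\end{equation}

Let $\vphi$ be any such ground state. By \eqref{super} with $\theta=1$, the $\vphi$-process started at $x$ hits $\{x_1=R\}$ with probability at most $C_xe^{R/2-3R/4}$. The probability that it is in $\{|x_1|\le R\}$ at time $s$ is at most $C_{x,R}\P_x(\tau>s)$, which tends to $0$. So its first coordinate tends to $-\infty$ in probability.

It remains to prove that $\vphi$ is unique up to a factor. The $\vphi$-process hits every cross-section $\{x_1=-r\}$ to the left of its starting point. Thus, to the right of the cross-section, $\vphi$ is the harmonic extension of its values there. Take cross-sections between bulges, with $r\to\infty$, and apply the boundary Harnack principle on them. For any two ground states $\vphi,\vphi'$ satisfying \eqref{growth}, we get
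\[
\sup_\Lambda\,\vphi/\vphi'\le C\inf_\Lambda\,\vphi/\vphi'.
\]
If $\vphi-\inf(\vphi/\vphi')\,\vphi'$ were not zero, it would be such a ground state and would violate this inequality. This proves Theorem \ref{counter}(i).

\subsection{The spine}
Fix $k$ and write $R=R_k$, $b=b_k$ and $n=n_k=\lceil e^{4C_0R}\rceil$. Asymptotic notation refers to $R\to\infty$. All estimates, including those of Lemma \ref{swap}, are uniform in the positions of later bulges. So $R_k$ can be chosen to make all the errors less than $1/k$.

Let $U=\Lambda\cap\{|x_1|<AR\}$, and let $\Gamma$ be the part of $\Lambda$ over the bulge of rate $b$. The bulge of rate $a_{k+1}$ is outside $U$. Put
\[
b_\pm=(1\pm3\eta)b,\qquad\gamma=(1-3\eta)a_k,\qquad T_0=\frac{40L}{\eps b},\qquad T_1=2T_0+2.
\]
Then $W\ge b_-$ on $U$ and $W\ge\gamma$ on $U\setminus\Gamma$. Moreover $\gamma-b_+\ge\eps b/2$ and $(b_+-b_-)T_1\le L/10$.

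For a cube $Q\in\bQ$ meeting $\Gamma$, let $v_Q(t,x)=\P_x(Y_t\in Q,\ Y\text{ stays in }U\text{ up to }t)$. By \eqref{super}, $v_Q(t,x)\le Ce^{-b_-t}$. Going to $\Gamma$, waiting in its rectangle and then using \eqref{harnack} gives
\begin{equation}\label{vlow}
v_Q(t,o)\ge L^{-C}e^{-C_0R-b_+t}\ge n^{-1/4-o(1)}e^{-b_+t},\qquad t\ge T_0.
\end{equation}

\emph{Step 1. The population stays in $U$ and follows its mean.}
Let $S$ be the first time $s$ at which a particle reaches $|x_1|=AR$, or $Z_s\ge Le^{-b_-s}$, or $Z_s<e^{-L^2}$. For $T\in[T_0,T_1]$, let $M$ be the martingale of Lemma \ref{mart} for the event defining $v_Q(T,o)$. Part (ii) of that lemma applies at $S\wedge T$ with $\beta=CLe^{-b_-T}$, and $M_0/\beta\ge n^{0.6}$ by \eqref{vlow}. By Doob's inequality, w.h.p.
\begin{equation}\label{conc}
\sup_{s\le S\wedge T}|M_s-M_0|\le n^{-1/10}M_0
\end{equation}
for all these cubes simultaneously. The same bound on the deviation holds if the event is intersected with a given set of paths.

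We have $M_s\le CnZ_se^{-b_-(T-s)}$. So \eqref{conc} with $T=T_1$ shows that w.h.p.
\begin{equation}\label{Zlow}
Z_s\ge n^{-1/2}e^{-b_-s},\qquad s\le S\wedge T_1.
\end{equation}
This excludes the third reason for stopping. By \eqref{super} and Lemma \ref{mart}, the process $Z_se^{b_-s}\sum_i(\psi e^{\theta\xi})(X^i_s)$, stopped at $S$, is a supermartingale with initial value at most $Cn$. For $\theta=0$, the second reason would make it at least $cnL$. For $\theta=1$, the first reason and \eqref{Zlow} would make it at least $cn^{-1/2}e^{3AR/4}\ge cn^{5/2}$. By the maximal inequality, $S>T_1$ w.h.p. In particular, Lemma \ref{swap} applies with horizon $2T_0$.

\emph{Step 2. The spine visits $\Gamma$.}
Apply Lemma \ref{mart} to \eqref{super} with $\theta=0$, and use \eqref{Zlow}. W.h.p.,
\[
\int_0^{2T_0}\big(W(J_s)-b_-\big)\,ds\le2L.
\]
So the spine spends time at most $4L/(\eps b)=T_0/10$ outside $\Gamma$ before $2T_0$. Hence there is $T\in[T_0,2T_0]$, with fractional part in $\Omega_n$, such that $\P(J_T\in\Gamma)\ge0.9-o(1)$.

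By \eqref{conc}, w.h.p.\ all cubes meeting $\Gamma$ are crowded at time $T$. Lemma \ref{swap} and Step 1 now give, for $s\le T$,
\begin{equation}\label{mix}
\P\big(J^{(1)}_s>0\big)\ge0.9\min_Q\P_o\big(Y^{(1)}_s>0\mid Y_T\in Q,\ Y\text{ stays in }U\big)-o(1),
\end{equation}
where the minimum is over these cubes.

\emph{Step 3. A bridge to $\Gamma$ does not start to the left.}
Write $v=v_Q$. We claim that
\begin{equation}\label{back}
v(T-u,z)\le Ce^{\gamma u}v(T,o),\qquad z\in\Sigma,\quad4\le u\le T,
\end{equation}
with $C$ independent of $k$. Lemmas \ref{basic}(i)--(ii) and \ref{clock} hold in $U$ with constants independent of $k$.

Let $j=\lfloor L^{1/4}\rfloor$ and $t\ge\sqrt L$. Use \eqref{harnack} to move from $Q$ to the center of the rectangle of $\Gamma$, wait there, and move back. This gives $v(t,o)\ge L^{-C}e^{-b_+j}v(t-j,o)$. By the first inequality of Lemma \ref{clock},
\[
v(t-1,o)/v(t,o)\le e^{b_+}+o(1)\le e^\gamma.
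\]
Iterating this and applying \eqref{harnack} once proves \eqref{back} for $u\le T-\sqrt L$. For larger $u$, the right side of \eqref{back} exceeds 1, by \eqref{vlow} and $(\gamma-b_+)T\ge20L$.

A path that is in $\{x_1\le0\}$ at time $s\ge4$ must hit $\Sigma$ before it reaches $Q$. Let $\sigma$ be the additional time this takes. Since $W\ge\gamma$ in the left half of $U$, \eqref{super} gives
\[
\E_x[e^{\gamma\sigma};\ Y\text{ stays in }U\text{ up to }\sigma]\le C,\qquad x_1\le0.
\]
By the strong Markov property and \eqref{back},
\[
\P_o\big(Y^{(1)}_s\le0\mid Y_T\in Q,\ Y\text{ stays in }U\big)\le Ce^{\gamma s}\,\P_o(\tau>s).
\]
As $k\to\infty$ we have $\gamma\to0$. So \eqref{mix} yields
\[
\liminf_k\P\big((J^{n_k}_s)^{(1)}>0\big)\ge0.9\big(1-C\,\P_o(\tau>s)\big),
\]
which exceeds $3/4$ for large $s$. This proves Theorem \ref{counter}(ii).\qed

\section{A generalization}\label{general}

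The proof of Theorem \ref{main} uses reversibility only through Lemma \ref{basic}. For Markov chains it can be dispensed with.

Let $Y$ be an irreducible continuous time Markov chain on $\Lambda\subset\mathbb Z^d$, with jumps of bounded length and bounded jump and killing rates. Assume that the nonzero jump rates are bounded below, that a jump from $x$ to $y$ is possible exactly when one from $y$ to $x$ is, and that $\tau<\infty$ a.s. Let
\[
\lambda=-\lim_{t\to\infty}t^{-1}\log p_t(o,o)
\]
be the decay parameter. Define ground states as before, and let $\Lambda_1$ be finite.

\begin{theorem}\label{chains}
If $\P_o(\tau>t)\le e^{-\lambda t+o(t)}$, then both parts of Theorem \ref{main} hold for $Y$.
\end{theorem}

\begin{proof}
Let $d_\Lambda$ be the graph distance, and let $\bQ$ consist of the sites with $|x|\le L^3$. For $u\ge\max(1,d_\Lambda(x,x'))$, both $p_u(x,x')$ and $p_u(x',x)$ are at least $e^{-Cu}$. Also $p_\sigma(x,x)\ge c$ for $\sigma\le1$. This gives \eqref{lazy}, and \eqref{harnack} without the factor $r^{-C}$.

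The bound \eqref{tail} is replaced by the Poisson bound $(Ct/r)^r$. This suffices for its two uses: the exponential moments in Lemma \ref{limit}, and the existence of $\theta(\alpha)\to0$ in Step 1 of the proof of Theorem \ref{main}. Lemma \ref{basic}(iv) follows from the hypothesis and irreducibility. In Lemma \ref{basic}(v), take the Perron eigenvector of a large finite connected set; the corresponding decay rates decrease to $\lambda$. Equicontinuity in Lemma \ref{limit} follows from \eqref{dom} and the boundedness of the rates.

Lemma \ref{swap}(i) follows from the Poisson bound and Lemma \ref{mart}. Lemma \ref{swap}(ii) holds with no error term, by \eqref{w}, because particles at the same site are equally likely to carry the spine. The rest of the proof is unchanged.
\end{proof}

\end{document}
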